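# The Gain over 2/3 in One-Trace Reconstruction Is Polynomial in the Retention Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well a worst-case $n$-bit string can be approximated from one trace of a deletion channel that retains each bit with probability $\rho$. Accuracy is the expected length of a longest common subsequence (LCS) with an $n$-bit hypothesis. Chen, De, Lee, Servedio and Sinha achieved $(2/3+\Omega(\rho))n$. They proved an upper bound of $(2/3+o(1))n$ when $\rho$ is polynomially small in $n$. We improve both results.

- No algorithm achieves more than $(2/3+O((\rho+1/n)^c))n$, where $c>0$ is an absolute constant. This holds for every $\rho$, and for $t$ traces with $t\rho$ in place of $\rho$.
- For small $\rho$ and $n\ge\rho^{-4}$, a linear-time algorithm achieves $(2/3+\Omega(\rho^{0.99}))n$.

The optimal gain over $2/3$ is therefore $\rho^{\Theta(1)}$, and it is not linear in $\rho$.

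## 1 Introduction

In *trace reconstruction* [BKKM04], an unknown $n$-bit string $x$ is observed through independent traces. Each trace deletes every bit with probability $\delta=1-\rho$. At constant $\delta$, quasipolynomially many traces suffice to recover $x$ exactly [BVW26], and a recent preprint shows that polynomially many do not [OAI26]. With constantly many traces one can only hope to approximate $x$. For uniformly random $x$, that problem is studied in [CP21, CDLSS22].

**Prior work on worst-case reconstruction from one trace.** Let $L_{t,\mathrm{worst}}(\delta,n)$ be the largest expected LCS that a $t$-trace algorithm can guarantee for every $x$. Chen, De, Lee, Servedio and Sinha [CDLSS23] proved three bounds:

- $L_{1,\mathrm{worst}}\ge(2/3-o(1))n$ for $\rho=\omega(\log n/n)$;
- $L_{1,\mathrm{worst}}\ge(2/3+\Omega(\rho))n$ for $\rho=\omega(n^{-1/3})$;
- $L_{t,\mathrm{worst}}\le(2/3+o(1))n$ for $t\rho\le n^{-\Omega(1)}$.

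The last bound rests on the analysis by Guruswami, Haeupler and Shahrasbi [GHS20] of the Bukh–Ma code [BM14]. Its error term is an inverse power of $\log n$. It does not apply at $\rho=1/\log n$, or at any constant $\rho$. We know of no later improvement to these bounds.

**This work.** We prove an upper bound for all retention rates, and we determine the gain over $2/3$ up to the constant in the exponent.

### 1.1 Our results

**Theorem 1 (Worst-case algorithm, small retention rate).** *There are constants $c,\rho_0>0$ such that the following holds for $\rho\le\rho_0$ and $n\ge\rho^{-4}$. A randomized $O(n)$-time one-trace algorithm achieves expected LCS at least $(2/3+c\rho^{0.99})n$ on every source string.*

**Theorem 2 (Worst-case upper bound on any few-trace algorithm).** *There are constants $c,C>0$ such that for all $n$, $t$ and $\rho=1-\delta$,*
$$L_{t,\mathrm{worst}}(\delta,n)\le\big(2/3+C(t\rho+1/n)^c\big)n.$$

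Together with the lower bounds of [CDLSS23], this shows that for $\rho=\omega(\log n/n)$, we have $L_{1,\mathrm{worst}}=(2/3+o(1))n$ *if and only if* $\rho=o(1)$.

The proof of Theorem 2 also gives a statement that involves no traces.

**Theorem 3 (A string that is hard to guess).** *For every $n$ there is a random $n$-bit string $\mathbf x$ such that $\mathbb E|\mathrm{LCS}(\mathbf x,z)|\le(n+|z|)/3+O(n^{1-c})$ for every string $z$.*

As in [BM14, GHS20], the hard strings are square waves, and we charge the success of a hypothesis $z$ to the variance of its local bias at the scale of the wave. Averaging over logarithmically many scales can only give an inverse polylogarithmic bound. To reach a polynomial one, we give $\mathbf x$ two scales. Variance of $z$ near either scale may help $z$, but variance *between* the scales strictly hurts it. Under suitably tapered weights on the scales, the loss cancels the gain up to a polynomially small remainder.

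This cancellation requires the gain to be at most a constant times the variance, with no logarithmic factor, even though an optimal matching sees all of $\mathbf x$ in advance. Section 4.3 supplies that bound.

### 1.2 Future work

Our exponents do not match. The constant $c$ in Theorem 2 is very small, and we have not optimized $0.99$. Finding the true exponent, or showing that one exists, remains open.

## 2 Preliminaries

**Notation.** Strings are over $\{+1,-1\}$. Algorithms know $n$ and $\rho$, and may be randomized. We write $A\lesssim B$ for $A=O(B)$. We omit roundings of lengths that cost $O(1)$ letters.

**Advantage.** Following [GHS20], but without normalizing, let
$$\mathrm{adv}(x,z)=3|\mathrm{LCS}(x,z)|-|x|-|z|.$$

**Cover strings.** Suppose $A/2\le B\le2A$, and write $A=a+2b$ and $B=2a+b$. The string $(+-)^a\sigma^b$ has length $B$. It has nonnegative advantage against every string of length $A$ whose last $2b$ letters have majority $\sigma$ [CDLSS23]. We call it a *cover string*. If $\sigma$ is chosen from an estimate of the sum of those letters with error $E$, the advantage is at least $-O(E)$.

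## 3 An efficient algorithm

We use the following part of the analysis in [CDLSS23, Section 3.1, Case 2].

**Fact 4.** *Cut the first $\rho n/3$ letters of the trace into blocks of length $2000$. Call the trace* pure *if at least $80\%$ of these blocks are constant. There is an $O(n)$-time procedure such that, for every $x$, the probability that the trace is pure and the procedure's output has LCS less than $0.67n$ with $x$ is $e^{-\Omega(\rho^3n)}$.*

### 3.1 The algorithm

Let $\varepsilon=\rho^{0.99}$ and $W=n/6$. Let $S(i)=x_1+\dots+x_i$. Let $\widehat S(i)$ be $\rho^{-1}$ times the sum of the first $\lfloor\rho i\rfloor$ trace letters, or of all of them if there are fewer.

**Case 1: some $|\widehat S(i)|\ge3\varepsilon n$.** Find an interval of length $A\le n/3$ whose estimated sum has sign $\sigma$ and magnitude at least $\varepsilon n$. Output $\sigma^{A/2+\varepsilon n/3}$ for this interval. For the other two segments of $x$ output cover strings, sharing the remaining output length proportionally.

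**Case 2: otherwise, the trace is pure.** Use Fact 4.

**Case 3: otherwise.** Let $2^{I+1}\in[1/\rho,2/\rho)$. Choose $i\in\{0,\dots,I\}$, giving weight $25$ to $i=0$ and weight $(49/97)^i$ to $i\ge1$. Set $h=1$ if $i=0$, and otherwise choose $h\in\{2^i,2^{i-1}\}$ uniformly.

The *core* consists of the first $2W$ letters of $(+^h-^h)^\infty$, followed by $+^W$. Place it at offset $0$, $W$ or $2W$, or use the mirror image of one of these placements. Choose uniformly among the six options. Fill the other two segments with cover strings having $B=A$ and $\sigma=+$.

### 3.2 Proof of Theorem 1

By Kolmogorov's inequality, $|\widehat S(i)-S(i)|=O(\rho n)$ for all $i$, except with probability $O(1/(\rho^3n))=O(\rho)$. On this event, Case 1 has advantage $2\varepsilon n/3-O(\rho n)$. Case 2 is covered by Fact 4. In Case 3 we may assume that all $|S(i)|=O(\varepsilon n)$.

Let $R(x')$ be the number of sign changes of $x'$, and define the segmentation cost
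$$\Pi(s)=\min_{x'}\big(\mathrm{Ham}(x,x')+\tfrac s2R(x')\big).$$
Fix $s=2^i$ with $i\ge1$, and a minimizer $x'$ with $H$ errors and $R$ sign changes. Interior runs of $x'$ have length at least $s$, since a shorter one could be flipped. Also $\Pi(2s)\le2\Pi(s)-H$.

Consider a run of $x'$ of length $u=kh+d$, where $k\ge1$ and $0\le d<h$. If $d\le h/2$, match $kh$ of its letters using $2k-1$ runs of the pattern. Otherwise match all of it using $2k+1$ runs. In both cases
$$\text{letters matched}=\tfrac12u+\tfrac14(\text{pattern letters used})+\tfrac12|d-h/2|,$$
and the number of pattern letters used lies in $[2u/3,2u]$. Call the last term the *surplus*. The surpluses for $h=s$ and $h=s/2$ sum to at least $s/8$.

Match successive runs in this way, starting at the beginning of the core, until the pattern is exhausted. Up to $O(s)$, this consumes between $W$ and $3W$ letters of $x'$. The suffix $+^W$ then matches half of the remaining letters of $x$ under the core, up to $O(\varepsilon n)$. So the core contributes at least $2W+\text{(total surplus)}-H-O(\varepsilon n)$.

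The six initial windows of length $W$ partition $x$. Hence, given $i$, the expected excess of the LCS over $2n/3$ is at least
$$\frac{sR}{96}-H=\frac{\Pi(s)-49H}{48}\ge\frac{49\,\Pi(2s)-97\,\Pi(s)}{48},$$
up to $O(\varepsilon n)$. For $i=0$, the same argument with $x'=x$ gives $R(x)/24\ge\Pi(2)/24$. The weighted sum telescopes, leaving
$$\Omega\big((49/97)^{I}\,\Pi(2^{I+1})\big)-O(\varepsilon n).$$

Finally, a trace that is not pure has $\Omega(\rho n)$ sign changes. Take $H$ and $R$ from the minimizer at $s=2^{I+1}$. Except with probability $O(\rho)$, the trace has at most $R+2(\rho H+\rho^2n)\le2\rho\,\Pi(s)+2\rho^2n$ sign changes. Thus $\Pi(2^{I+1})=\Omega(n)$. Since $\log_2(97/49)<0.986$, the theorem follows for small $\rho$. ∎

## 4 Bounds on the performance of any few-trace algorithm

### 4.1 Notation

**Continuous strings.** We regard $z$ as a step function on $\mathbb R$, equal to $+1$ outside $[0,|z|]$. Let $\#_\sigma(J)$ be the measure of $\{z=\sigma\}$ in an interval $J$. For a $\pm1$ step function $X$ of length $u$, with runs of lengths $u_l$ and signs $\sigma_l$, put
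$$\mathrm{adv}(X,J)=\max\sum_l\big(3\min\{u_l,\#_{\sigma_l}(J_l)\}-u_l-|J_l|\big).$$
The maximum is over partitions of $J$ into consecutive intervals $J_l$. Splitting a run does not change this value. Inserting or deleting a segment of length $h$ changes it by $O(h)$. Also
$$\mathrm{adv}(X,J)\le\min\{u,\ 2u-|J|,\ 2|J|-u\}.\tag{1}$$

**A seminorm.** For a Lipschitz function $F$ on an interval $U$ of bounded length, let
$$[F]_U^2=\sup_{0<h\le1}h^{-1/2}\sup\sum|F(y')-F(y)|^2,\qquad\|F\|_U=\sup_U|F|+[F]_U.$$
The inner supremum is over families of disjoint intervals $[y,y']\subseteq U$ of length at most $h$. The following properties hold.

- **(S1)** $[F\circ\varphi]_U\lesssim[F]_{\varphi(U)}$ for nondecreasing $O(1)$-Lipschitz $\varphi$, and $\|FH\|_U\lesssim\|F\|_U\|H\|_U$.
- **(S2)** $\int_U\mathrm{osc}(F;[y,y+h]\cap U)^2dy\lesssim h^{3/2}[F]_U^2$ for $h=O(1)$.
- **(S3)** $|\int_UF\,dH|\lesssim\|F\|_U[H]_U$.

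The first two follow from the definition. The third is Young's argument [You36]: refining dyadic Riemann sums from mesh $2h$ to mesh $h$ changes them by $O(h^{1/2}[F]_U[H]_U)$.

**Energy.** Let $|F|\le1$, with $F$ constant outside a bounded set. Let $F^{[j]}$ be its average on dyadic intervals of length $2^j$. Put $\partial_iF=F^{[i-1]}-F^{[i]}$ and $H_i(F)=\int(\partial_iF)^2$. By orthogonality, $\int(F^{[j]}-F^{[k]})^2=\sum_{j<i\le k}H_i(F)$. Define the bounded density
$$\mathcal E_jF=\sum_{i\le j}2^{(i-j)/4}(\partial_iF)^2+\big(F^{[j]}(\cdot+2^j)-F^{[j]}\big)^2.$$
Each Haar term has three jumps. So for $i>j$, the function $\partial_iF(\cdot+2^j)-\partial_iF$ has squared norm $O(2^{j-i}H_i(F))$. Cauchy–Schwarz gives
$$\int\mathcal E_jF\lesssim\sum_i2^{-|i-j|/4}H_i(F).\tag{2}$$

We write $\int_{\approx v}$ for an integral over a neighborhood of $v$ of bounded radius. Rescale so that $2^j$ becomes a constant $\Lambda\ge1$. Let $F^\circ$ be $F$ with any set of Haar terms of levels at most $j$ removed. For $v\in U$,
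$$\Big[\int\big(F^\circ-F^{[j]}(v)\big)\Big]_U^2\lesssim_\Lambda\int_{\approx v}\mathcal E_jF,\tag{3}$$
where the inner integral denotes an antiderivative.

To see this, consider the Haar terms whose intervals have length $r$. Their antiderivative vanishes at the endpoints of those intervals. Its squared increments therefore sum to $O(\min\{h,r\}\int_{\approx v}(\partial_iF)^2)$. Sum the resulting seminorms by Cauchy–Schwarz, and add the $O(1)$ jumps of $F^{[j]}$.

### 4.2 The hard distribution

A *wave with bias $a$ and $M$ periods* has a duration $u$ uniform in $[1,2]$ and an independent phase $\phi$ uniform in $[0,1)$. At time $t\in[0,u]$ it equals $+1$ if the fractional part of $\phi+Mt/u$ is less than $a_+$, and $-1$ otherwise. Here $a_\pm=(1\pm a)/2$.

The construction uses constants $\Lambda,M,\alpha,K$, fixed in that order below. For a large integer $T$, set $\ell=2^{6T}$ and $N=2^{7T}$.

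1. The *fine process* at level $j$ with bias $a$ concatenates independent one-period waves of bias $a$, stretched by $2^j/\Lambda$.
2. The process of *type* $(j,k)$ concatenates independent unbiased $M$-period waves, stretched by $2^k$. Each run of each wave, of sign $\sigma$, is then replaced by an equally long prefix of an independent fine process at level $j$ with bias $\sigma\alpha$.
3. A *piece* is a prefix of such a process, with length uniform in $[\ell,2\ell]$. Its levels $j\in(T,2T]$ and $k\in(4T,5T]$ are drawn independently, with probabilities $w_j\propto2^{j/K}$ and $w'_k\propto2^{-k/K}$.
4. A *block* $\mathbf X$ is the prefix of length $N$ of a concatenation of independent pieces.

**Proposition 5.** *For every string $z$, we have $\mathbb E\,\mathrm{adv}(\mathbf X,[0,|z|])\lesssim2^{-T/K}N$.*

**Proof of Theorems 2 and 3 using Proposition 5.** Take the largest $T$ with $N^2\le\min\{n,1/(t\rho)\}$, ignoring the second term for Theorem 3. If $T$ is bounded, there is nothing to prove.

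Convert each block into a string by sampling at half-integers. A block has $O(2^{-T}N)$ runs, so this increases its advantage by $O(2^{-T}N)$. Let $\mathbf x$ consist of $\lfloor n/N\rfloor$ independent blocks, followed by padding.

Fix $z$. By (1) we may assume $|z|\le2n$. There are $e^{O(Tn/N)}$ ways to divide $z$ among the blocks. For each division, the sum of the continuous advantages has mean $O(2^{-T/K}n)$. It depends on at most $n/\ell$ independent pieces, and changing one piece changes it by $O(\ell)$. By McDiarmid's inequality [McD89] and a union bound,
$$\mathbb E\,\mathrm{adv}(\mathbf x,z)\lesssim2^{-T/K}n+n\sqrt{T\ell/N}+N\lesssim2^{-T/K}n.$$
This proves Theorem 3.

For Theorem 2 we use a resampling coupling, like the one in the average-case bound of [CDLSS23]. Replace every block that contributes a letter to some trace by a fresh block. The resulting string has the law of $\mathbf x$ and is independent of the algorithm's output. Its expected Hamming distance from $\mathbf x$ is at most $t\rho Nn\le\sqrt{t\rho}\,n$. The bound above now gives the theorem, with $c=1/(14K)$. ∎

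The rest of the paper proves Proposition 5. By (1), we assume $|z|\le2N$.

### 4.3 The gain from looking ahead

The first lemma concerns a path that sees martingale noise in advance and pays to move. Its potential is a Sobolev-norm variant of the exponential weights used for tracking experts [HW98].

**Lemma 6.** *Let $g_i:\mathbb R\to[-B,B]$ be $B$-Lipschitz random functions adapted to a filtration. Let $e_i\ge0$ be bounded predictable functions with $|e_i'|\le e_i$. Suppose that, given the past, for all $y$ and $0<h\le1$,*
$$\mathbb Eg_i(y)=0,\qquad\mathbb Eg_i(y)^2\le e_i(y),\qquad\mathbb E(g_i(y+h)-g_i(y))^2\le h^{3/2}e_i(y).$$
*For every $\kappa>0$ there is $C=C(B,\kappa)$ such that, for $N\ge2$ and any interval $I$ of length at most $N$,*
$$\mathbb E\max_{k\le N}\ \sup_{y_0\in I,\ y_1,\dots,y_k}\ \sum_{i\le k}\big(g_i(y_i)-Ce_i(y_i)-\kappa|y_i-y_{i-1}|\big)\le C\log N.$$

*Proof.* Let $A_rg(y)$ be the average of $g$ on $[y,y+r]$. Write $g=\sum_rg^r$ over $r=1,\frac12,\frac14,\dots$, where $g^1=A_1g$ and otherwise $g^r=A_rg-A_{2r}g$. Then $g^r$ and $(g^r)'$ are centered, and
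$$|g^r|\lesssim r,\qquad\mathbb E(g^r)^2\lesssim r^{3/2}e,\qquad\mathbb E((g^r)')^2\lesssim r^{-1/2}e.$$
We treat each $r$ separately, with movement cost $\kappa_r=\kappa r^{1/8}/13$ and charge $D_i=C'r^{1/4}e_i$. Both are summable over $r$. Put $\theta=\theta_0r$ and $L=2\theta/\kappa_r$, with $\theta_0$ small enough that $L\le1/10$ for all $r$. Define $V_0(y)=-\kappa_r\mathrm{dist}(y,I)$ and
$$V_i(y)=\sup_{y'}\big(V_{i-1}(y')+g_i^r(y')-D_i(y')-\kappa_r|y-y'|\big).$$
Let $\psi_i=e^{V_i/2\theta}$ and $\mathcal Q(\psi)=\int(\psi^2+L^2\psi'^2)$. We show that $\mathcal Q(\psi_i)$ is a supermartingale.

First consider $\chi=\psi_{i-1}e^{(g_i^r-D_i)/2\theta}$. Put $\xi=g_i^r/\theta$, $\xi_1=L(g_i^r)'/\theta$, $d=D_i/\theta$ and $d_1=LD_i'/\theta$. Expanding the square, the conditional mean of the integrand of $\mathcal Q(\chi)$ is at most the old integrand times
$$e^{-d}\big(\mathbb Ee^\xi+|\mathbb Ee^\xi(\xi_1-d_1)|+\mathbb Ee^\xi(\xi_1-d_1)^2\big).$$
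The variable $\xi$ is bounded, $\xi$ and $\xi_1$ are centered, and $\mathbb E(\xi^2+\xi_1^2)\lesssim r^{-3/4}e_i$. So this factor is at most $\exp(-d+2|d_1|+O(r^{-3/4}e_i))$. Since $|d_1|\le d/10$, it is at most $1$ for large $C'$.

Next, $\psi_i(y)=\sup_{y'}\chi(y')e^{-|y-y'|/L}$. On each component of $\{\psi_i>\chi\}$, the function $\psi_i$ is the maximum of the exponentials decaying from the finite endpoints. It agrees with $\chi$ at those endpoints, and both vanish at infinity. Writing $\mathrm{TV}$ for total variation, on that component
$$\mathcal Q(\psi_i)=L\,\mathrm{TV}(\psi_i^2)\le L\,\mathrm{TV}(\chi^2)\le\mathcal Q(\chi).$$
This proves the supermartingale property.

Finally, $\mathcal Q(\psi_0)\le2N$ and $\sup\psi^2\le\mathcal Q(\psi)/(2L)$. Jensen's inequality gives $\mathbb E\max_{k\le N}\sup V_k\le\theta\log(2N^2/L)$. Sum over $r$. ∎

In our applications the noise also displaces the path. The next lemma handles this by using coordinates built from the optimal reward so far. Below, $C_0$ denotes an absolute constant that depends on no parameter.

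**Lemma 7.** *Let $\lambda\le1/100$, $B\ge1$ and $0<\kappa\le\lambda/B$. Let $(u_i,\Phi_i,G_i)$ be i.i.d., with $u_i\in[1,2]$. Let $\bar g:\mathbb R\to[0,\lambda]$ and a bounded $e\ge0$ satisfy $|\bar g'|\le\bar g$ and $|e'|\le\lambda e/B$. Assume, for every $s$:*

1. *$\Phi_i$ is nondecreasing and $2$-Lipschitz, and $\Phi_i(s)-s\in[1/2,3]$ has density at most $4$;*
2. *$G_i$ is $\lambda$-Lipschitz with values in $[-\lambda,B]$;*
3. *$\mathbb E\|G_i\|^2_{[s,s+20]}\le e(s)$ and $\mathbb EG_2(\Phi_1(s))\le\bar g(s)+e(s)$.*

*Fix $\tau$ with $\tau'\in[1/2,2]$, and put $F_i(s)=\tau(\Phi_i(s))-\tau(s)-u_i$. Let $I$ be an interval of length at most $N$. There are $C=C(\lambda,B,\kappa)$ and a random $Z\ge0$ with $\mathbb EZ\le C\log N$ such that, for all $k\le N$ and all $s_1\le\dots\le s_{k+1}$ with $s_1\in I$,*
$$\sum_{i\in\mathcal A}\big(G_i-\kappa|G_i+2F_i|\big)(s_i)\le C_0\lambda\sum_{i\le k}d_i+\int_{s_1}^{s_{k+1}}(C_0\bar g+Ce)+Z.$$
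*Here $d_i=|s_{i+1}-\Phi_i(s_i)|$ and $\mathcal A=\{i:s_{i+1}-s_i\ge1/100\}$.*

*Proof.* **Cutoff.** For a small $\epsilon>0$, let $\zeta=\min\{1,(2-e/\epsilon)_+\}$, $\tilde G_i=\zeta G_i$ and $D=\min\{2\lambda e/\epsilon,\lambda\}$. Then $\tilde G_i$ is $3\lambda$-Lipschitz, and $\mathbb E\|\tilde G_i\|^2_{[s,s+20]}\le C_0\min\{e(s),3\epsilon\}$. Moreover
$$\bar G(s):=\mathbb E\tilde G_2(\Phi_1(s))\le\bar g(s)+D(s).$$
This is clear if $\zeta$ is identically $0$ or $1$ on $[s,s+3]$. Otherwise $e(s)\in[\epsilon/2,3\epsilon]$, so $\bar G(s)\le\sqrt{3\epsilon}\le\lambda=D(s)$.

**Coordinates.** For arbitrary real sequences with $s_1\in I$, consider the objective $\sum_{i\le k}(\tilde G_i(s_i)-c_i)$, where
$$c_i=6\lambda d_i+\big(\kappa|\tilde G_i+2F_i|+2\bar g+4D\big)(s_i).$$
Let $V_i(s)$ be the best objective of the first $i-1$ steps subject to $s_i=s$, with $V_1=0$. It is $6\lambda$-Lipschitz. Hence
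$$\Theta_i(s)=V_i(s)/2+\tau(s)-(u_1+\dots+u_{i-1})$$
has slope at least $1/4$ and depends only on the first $i-1$ steps.

Take an optimal sequence, and put $y_i=\Theta_i(s_i)$. Each of its initial segments is optimal for its endpoint. Therefore
$$|y_{i+1}-y_i|\le\tfrac12|\tilde G_i+2F_i|(s_i)+\tfrac12c_i+2d_i\le3c_i/\kappa.$$

**Noise.** Define $g_i(y)=(\tilde G_{i+1}\circ\Phi_i-\bar G)(\Theta_i^{-1}(y))$. For each fixed parity of $i$, these are martingale differences. The point $\Phi_i(s)$ has bounded density and is independent of $\tilde G_{i+1}$. So by (S2), the hypotheses of Lemma 6 hold with $e_i=C_0\min\{e,3\epsilon\}\circ\Theta_i^{-1}$.

Apply Lemma 6 to each parity with movement cost $\kappa/12$. Its constant does not depend on $\epsilon$. So for small $\epsilon$,
$$\sum_{i<k}g_i(y_i)\le\sum_{i\le k}\big(c_i/2+D(s_i)\big)+Z.$$
Also $\tilde G_{i+1}(s_{i+1})\le g_i(y_i)+\bar G(s_i)+3\lambda d_i$. It follows that the optimal objective is at most $B+Z$.

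**Conclusion.** Apply this bound to the given monotone sequence. If $i\notin\mathcal A$, then $d_i\ge1/4$, so $\tilde G_i(s_i)-c_i\ge-C_0\lambda d_i$. If $i\in\mathcal A$, then $|G_i-\tilde G_i|\le Be/\epsilon$, and $\bar g(s_i)$ and $e(s_i)$ are at most $C_0$ times their integrals over $[s_i,s_{i+1}]$. ∎

We will supply $e$ and $\bar g$ in the form $\int_{\approx s}\varphi$, for a bounded density $\varphi\ge0$. This is allowed. Such a function is at most a constant times $\int\varphi(s')\exp(-\beta|s-s'|)ds'$. For a suitable constant $\beta$ this majorant has the required regularity, and its integral over any interval $J$ is $O(\int_J\varphi+\sup\varphi)$.

**The flow of a wave.** Let $f$ be a wave minus its bias, with values $f_l$ on runs of lengths $u_l$. Thus $\int_0^uf=0$, and $f(t)$ has mean zero over the phase. Let $p$ be a function with $M\sup|p|$ small. Define the *natural positions* by $\varphi_0(s)=s$ and
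$$\int_{\varphi_{l-1}(s)}^{\varphi_l(s)}(1+f_lp)=u_l.$$
Let $\Phi(s)$ be the last one. On the range $[s,\Phi(s)]$ we regard $f$ as a function of position.

The slopes of $\varphi_l$ in $s$, and of $\Phi$ in $u$, are $1+O(M\sup|p|)$. So condition 1 of Lemma 7 holds. If other positions starting at $s$ satisfy these equations with total absolute error $\Delta$, they are within $O(\Delta)$ of the natural ones.

**Lemma 8.** *Run two independent waves in succession from $s$, and let $J$ be the natural range of the second. Let $p_0$ be a constant with $|p_0|\le\sup|p|$, and let $q$ be bounded. Let $P$ and $Q$ be antiderivatives of $p-p_0$ and $q$, and let $U=[s,s+6]$.*

1. *If $p_0=0$, then $|\mathbb E\int_Jfq|\lesssim_M[P]_U[Q]_U$.*
2. *If the bias is zero, then $|\mathbb E\int_J(f+p_0)q|\le C_0\frac{|p_0|}M\int_U|q|+O_M([P]_U[Q]_U)$.*

*Proof.* We first replace $p$ by $p_0$. Normalize $Q(s)=0$. Condition on everything except the first duration $u$. Let $\varphi(u)$ be a natural position in the second wave, and let $\varphi^0(u)$ be its counterpart for the constant function $p_0$.

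The function $\varphi^0$ is affine, with slope $\sigma\in[1/2,2]$. The difference $\varphi-\varphi^0$ is a bounded linear combination of increments of $P$ between natural positions. These positions are monotone and Lipschitz in $u$, so $\|\varphi-\varphi^0\|_{[1,2]}\lesssim_M[P]_U$ by (S1). Now
$$\sigma\int_1^2\big(Q(\varphi)-Q(\varphi^0)\big)du=\Big(\int Q(\varphi)\,d\varphi-\int Q(\varphi^0)\,d\varphi^0\Big)-\int Q(\varphi)\,d(\varphi-\varphi^0).$$
The bracket depends only on the endpoints, and is $O_M([P]_U[Q]_U)$. The last integral obeys the same bound by (S3). Both integrals in the lemma are linear combinations of the values $Q(\varphi)$, so we may assume $p\equiv p_0$.

Part 1 now follows by averaging over the second phase.

For part 2, let $W(t)=\int_0^tf=O(1/M)$. Since $f^2=1$, we have $dW=(f+p_0)\,ds$ along the flow. Offset $y$ into the wave is reached at time $(1-p_0^2)y+O(|p_0|/M)$. At a fixed time, $W$ has mean zero. So the mean of $(f+p_0)\mathbf 1_J$, as a function of the offset, has an antiderivative of size $O(|p_0|/M)$. The starting point of $J$ is independently uniform on an interval of length at least $1$. Averaging over it bounds the mean itself by $O(|p_0|/M)$. ∎

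### 4.4 Fine processes

For $b\in[-1,1]$, let $\Psi(b)=b^2(1-|b|)$, and define:

| | $\pi$ | $\beta$ | $m_a$ | $r_a$ |
|---|---|---|---|---|
| $\lvert b\rvert\le1/2$ | $0$ | $b$ | $(1+ab)/2$ | $ab$ |
| $\lvert b\rvert>1/2$ | $\mathrm{sign}(b)$ | $0$ | $2/(1+a\pi)$ | $2a\pi/(1+a\pi)$ |

Roughly, a unit of $z$ with local bias $b$ consumes $m_a$ units of a fine process and earns advantage $r_a$, less a loss of order $\Psi(b)$.

**Proposition 9.** *There are constants $\mu_0,\Lambda,c,C>0$ with the following property. Let $|a|\le\mu_0$, $2^j\ge\Lambda$ and $b=z^{[j]}$. There is a random $Z$ with $\mathbb EZ\lesssim2^j\log N$ such that, for every prefix $X$ of the fine process of length $u\le N$ and every interval $J\subseteq[0,2N]$,*
$$\mathrm{adv}(X,J)\le\int_J\big(r_a(b)-c\Psi(b)+C\mathcal E_jz\big)-\mu_0\Big|u-\int_Jm_a(b)\Big|+Z.$$

*Proof.* We choose small constants $\mu_0,\lambda,\eta,\kappa$ in this order, with $\eta\ll\lambda^2$, and then a large power of two $\Lambda$. Implied constants are absolute, except that a subscript $\Lambda$ allows dependence on all five.

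Rescale so that waves have duration in $[1,2]$. Then $b$ is constant on *windows* of length $\Lambda$. It suffices to fix $\mu=\pm\mu_0$ and bound $\mathrm{adv}(X,J)-\mu u$ by $\int_J(r_a-\mu m_a-c\Psi+C\mathcal E_jz)+Z$.

**Step 1: removing large Haar terms.** Call a dyadic interval $I$ of level $i\le j$ *large* if $|\partial_iz|>c_i:=\eta2^{(i-j)/16}/25$ on $I$. Remove the Haar terms of the large intervals from $z$ to obtain $b^\circ$. Then $|b^\circ-b|\le\eta$. Put
$$Y=\sum_{i\le j}Y_i,\qquad Y_i(v)=\max_{I\text{ large, level }i}\big(|I|-c_i\,\mathrm{dist}(v,I)\big)_+.$$
The function $Y$ is $\eta$-Lipschitz and dominates the antiderivative of the removed terms. Hence
$$\#_\sigma([v,v'])\le\int_v^{v'}\frac{1+\sigma b^\circ}2+Y(v)+Y(v').\tag{4}$$

Suppose $n_i$ large intervals of level $i$ and length $r$ lie near $v$. Then $n_irc_i^2\le\int_{\approx v}(\partial_iz)^2$. Near $v$, the function $Y_i$ has integral $O(n_ir^2/c_i)$ and total variation $O(n_ir)$. Its increments over length $h$ are at most $\min\{h,r\}$, so $[Y_i]^2\lesssim n_ir^{3/2}$. Summing over $i$, for any bounded interval $U\ni v$ of length at least $1$,
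$$\int_UY+\|Y\|_U^2\lesssim_\Lambda\int_{\approx v}\mathcal E_jz.\tag{5}$$

**Step 2: the flow.** A window has class I if $|b|\le\lambda$, class II$_\pm$ if $\pm b>0.9$, and class III otherwise. A boundary between windows is *bad* if their classes differ or either has class III.

On class I windows set
$$m^\circ=(1+ab^\circ)/2,\qquad r^\circ=ab^\circ,\qquad p=b^\circ/(1+ab^\circ).$$
Elsewhere set $m^\circ=m_a(b)$, $r^\circ=r_a(b)$ and $p=0$. Let $\Psi^\circ=\mathbf 1_{z\ne\pi}$ on class II windows, and $\Psi^\circ=\Psi(b)$ elsewhere. The window averages of $m^\circ$ and $r^\circ$ are $m_a(b)$ and $r_a(b)$. The window average of $\Psi^\circ$ is at least $\Psi(b)/2$.

Use the coordinate $ds=m^\circ dv$, the flow defined by $p$, and $\tau(s)=s$. On class I windows, a run of sign $\sigma$ satisfies $(1+fp)\,ds=\frac12(1+\sigma b^\circ)\,dv$. Let
$$\bar p(s)=\int_s^{s+1}p,\qquad\Gamma(p_0)=2-2\sum_\sigma\frac{a_\sigma}{1+(\sigma-a)p_0}\in[-3p_0^2,-p_0^2].$$
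Define $G=G^w+G^Y$ as follows. The first part is
$$G^w(s)=-2F(s)-u\,\Gamma(\bar p(s)),\qquad\text{where }-F(s)=\int_s^{\Phi(s)}fp.$$
The second part, $G^Y(s)$, is a large absolute constant times the sum of $\min\{Y,\eta\}$ over three lists of points. The first list consists of the natural positions. For each sign $\sigma$, there is also the list of points $v(s)+t_l^\sigma$, where $t^\sigma_l$ is the time spent at $\sigma$ during the first $l$ runs, for $l\ge0$. The function $G$ has size and Lipschitz constant $O(\lambda)$.

We check condition 3 of Lemma 7. Fix $s$. Let $p_0=\bar p(s)$, $P=\int(p-p_0)$ and $\xi=[P]_{[s,s+25]}$. Always $\xi=O(1)$. If no bad boundary is within distance $100$ of $v(s)$, then $\xi^2\lesssim_\Lambda\int_{\approx v(s)}\mathcal E_jz$. This follows from (3): on class I windows, for a constant $b_0$, the form $(p-b_0/(1+ab_0))\,ds$ is a bounded constant multiple of $(b^\circ-b_0)\,dv$.

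Solving the flow equations gives, for $s'\in[s,s+20]$,
$$G^w(s')=2\sum_l\frac{f_l\big(P(\varphi_l(s'))-P(\varphi_{l-1}(s'))\big)}{1+f_lp_0}+u\big(\Gamma(p_0)-\Gamma(\bar p(s'))\big).$$
Thus $\|G^w\|_{[s,s+20]}\lesssim\xi$, and $G^w=2\int f(p-p_0)+O((|p_0|+\xi)\xi)$. Apply Lemma 8(1) with reference constant $0$ and $q=p-p_0$. It gives
$$\mathbb EG^w_2(\Phi_1(s))\lesssim(|p_0|+\xi)\xi\lesssim\kappa p_0^2+\xi^2/\kappa.$$

The norm and mean of $G^Y$ are controlled by (5), (S1) and the bounded density of $\Phi_1(s)$. Also $p_0^2\lesssim\int_{\approx v(s)}\Psi(b)+\xi^2$. So Lemma 7 applies, with $O(\lambda)$ in place of $\lambda$ and with $B=1$. Its integral term is at most
$$O(\kappa)\int_J\Psi(b)+O_\Lambda\Big(\int_J\mathcal E_jz+1\Big)+C_1\cdot\#\{\text{bad boundaries in }J\},\tag{6}$$
where $C_1$ does not depend on $\Lambda$.

**Step 3: one wave.** Fix an optimal partition of $J$. Suppose wave $i$ receives the interval $J_i$, starting at $s_i$, and contributes $\mathrm{adv}_i$. We claim that, for an absolute $c>0$,
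$$\mathrm{adv}_i-\mu u_i\le\int_{J_i}(r^\circ-\mu m^\circ-c\Psi^\circ)\,dv-cd_i+\mathbf 1_{i\in\mathcal A}(1-\tfrac\mu2)\big(G_i-\kappa|G_i+2F_i|\big)(s_i)+\mathrm{err}_i.\tag{7}$$

Call the wave *normal* if $u_i/4\le|J_i|\le4u_i$, with lengths measured in $v$. If it is not normal, (1) gives $\mathrm{adv}_i\le-\frac25(u_i+|J_i|)$, and (7) holds with $\mathrm{err}_i=0$.

Normal waves belong to $\mathcal A$. For them we allow $\mathrm{err}_i=O_\Lambda(\int_{\approx v(s_i)}\mathcal E_jz)$, plus $O(1)$ if a bad boundary is within distance $100$. By (5), this covers every normal wave with a bad boundary, or a point where $Y>\eta$, within distance $100$.

For the other waves, let $J_l=[v_{l-1},v_l]$ be the intervals assigned to their runs. For $\gamma\in[0,3]$ and $w\ge0$ we use
$$3\min\{u_l,w\}\le(3-\gamma)u_l+\gamma w-\min\{\gamma,3-\gamma\}\,|u_l-w|.\tag{8}$$
We take $\gamma=\gamma_\sigma$ on runs of sign $\sigma$, where $a_+\gamma_++a_-\gamma_-=2-\mu$. Then the terms linear in the $u_l$ cancel from $\mathrm{adv}_i-\mu u_i$.

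*Class I.* Take $\gamma_\pm=2-\mu$ and $w_l=\int_{J_l}(1+\sigma_lb^\circ)/2$. Put $\Delta=\sum_l|u_l-w_l|$. By (4) and (8),
$$\mathrm{adv}_i-\mu u_i\le\int_{J_i}(r^\circ-\mu m^\circ)\,dv+(2-\mu)\sum_l\int_{J_l}f_lp\,ds-\frac\Delta2+O\Big(\sum_lY(v_l)\Big).$$
Passing to natural positions costs $O(\lambda\Delta)$, and $d_i\lesssim\Delta$. The second term becomes $(1-\mu/2)(G^w+u_i\Gamma(\bar p))$. The $Y$ terms are covered by $G^Y/2$.

Also $|G+2F|\le G^Y+6\bar p^2$. On $J_i$, (3) gives $b^2\lesssim\bar p(s_i)^2+O_\Lambda(\int_{\approx v(s_i)}\mathcal E_jz)$. So the negative term $\Gamma(\bar p)$ supplies the required loss, and (7) follows.

*Class II.* By symmetry take $b>0.9$. Here $G^w=F=0$. Choose $\gamma_-=3$. Then $\gamma_+=1+r^\circ-\mu m^\circ=1+O(\mu_0)$, and (8) gives
$$\mathrm{adv}_i-\mu u_i\le(\gamma_+-1)|J_i|-\gamma_+\#_-(J_i)-\tfrac12\sum_{\sigma_l=+}|u_l-\#_+(J_l)|+\sum_{\sigma_l=-}\big((3+\gamma_+)\#_-(J_l)-\gamma_+|J_l|\big).$$
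By (4), each term of the last sum is at most $-|J_l|/2+O(Y(v_{l-1})+Y(v_l))$. Thus the right side is at most $\int_{J_i}(r^\circ-\mu m^\circ)-\Delta/2+O(\sum_lY(v_l))$, where
$$\Delta=\#_-(J_i)+\sum_{\sigma_l=+}|u_l-\#_+(J_l)|+\sum_{\sigma_l=-}|J_l|.$$
We have $|v_l-v_0-t_l^+|\le\Delta$, $d_i\lesssim\Delta$ and $\int_{J_i}\Psi^\circ\le\Delta$. Since $Y$ is $\eta$-Lipschitz, (7) follows.

*Class III.* Again $G^w=F=0$, and $b$ is constant on $J_i$. By (4) and (8),
$$\mathrm{adv}_i-\mu u_i\le\Big(\max_\sigma\gamma_\sigma\frac{1+\sigma b}2-1\Big)|J_i|+O(\eta).$$
If $|b|\le0.45$, take $\gamma_\sigma=(2-\mu)(1-\sigma b)/(1-ab)$. The bracket then equals
$$r_a-\mu m_a-(1-\mu/2)\frac{b^2(1-a^2)}{1-ab}.$$
If $0.45<|b|\le0.9$, use the class II multipliers. The bracket is then at most $-0.04$, while $r_a-\mu m_a=O(\mu_0)$.

In both cases the bracket is at most $r_a-\mu m_a-2c\Psi(b)$. This remains true for every multiplier $\mu$ of size at most $2\mu_0$. Using $\mu\pm\mu_0$ supplies the term $-\mu_0d_i$. The error $O(\eta)$ is absorbed because $\Psi(b)\ge\lambda^2/10$. This proves (7).

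**Step 4: summation.** Sum (7) and apply Lemma 7. For small $\lambda$, the terms $-cd_i$ absorb its movement cost. Only $O(1)$ normal waves start in any unit interval, so $\sum_i\mathrm{err}_i$ also has the form (6). For small $\kappa$, the first term of (6) is absorbed by the loss.

It remains to pay for bad boundaries. A class III window has loss $\Omega(\lambda^2\Lambda)$. For large $\Lambda$, half of this pays for both of its boundaries. At any other bad boundary, $b$ jumps by at least $1/2$, which is charged to $\mathcal E_jz$. Incomplete windows, and an incomplete last wave, cost $O_\Lambda(1)$ by (1). ∎

### 4.5 Two scales

Fix a type $(j,k)$, and let $b=z^{[j]}$. Use the coordinate
$$ds=\tfrac12\big(m_\alpha(b)+m_{-\alpha}(b)\big)\,dv,$$
which is comparable to $dv$. Regard $\pi=\pi(b)$ and $\beta=\beta(b)$ as functions of $s$, and take their dyadic averages in $s$. Let $m_*=m_0(z^{[3T]})\in\{1/2,2\}$. This last function does not depend on the type.

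**Proposition 10.** *There are constants $M,\alpha,c,C>0$ with the following property. Put*
$$\mathsf{gain}_{jk}=C\big(\mathcal E_jz+\mathcal E_k\pi+\mathcal E_k\beta\big),\qquad\mathsf{loss}_{jk}=c\big(\Psi(b)+(b-z^{[3T]})^2+(\pi-\pi^{[k]})^2\big).$$
*There is a random $Z\ge0$ with $\mathbb EZ\lesssim T2^{-T}\ell$ such that, for every prefix $X$ of the type $(j,k)$ process of length $u\le2\ell$ and every interval $J\subseteq[0,2N]$ with $|J|\le100\ell$,*
$$\mathrm{adv}(X,J)\le\int_J(\mathsf{gain}_{jk}-\mathsf{loss}_{jk})\,dv-c\Big|u-\int_Jm_*\,dv\Big|+Z.$$

*Proof.* We choose $M$ large, then $\alpha\ll\mu_0/M$, then a new constant $\kappa\ll\alpha$. Implied constants may depend on $M$, but $C_0$ does not. Rescale by $2^k$. Put
$$p=\alpha(\beta-\pi),\qquad q=\alpha(2\beta+\pi),\qquad\bar p=p^{[k]},\qquad\bar q=q^{[k]}.$$
For $f=\pm1$, the definitions give $m_{f\alpha}\,dv=(1+fp)\,ds$ and $r_{f\alpha}\,dv=(fq-\alpha^2\pi^2)\,ds$.

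Use the flow defined by $p$, take $\tau'=1-p^2$, and define
$$G(s)=\int_s^{\Phi(s)}\big((f+\bar p)q+\bar q(p-\bar p)\big).$$
Its size and Lipschitz constant are $O(\alpha)$, with the latter at most $C_0M\alpha$.

**Step 1: estimates for one wave.** Along the flow, $\int(f+p)\,ds=\int f\,dt=0$. Therefore $F=-\int(f+p)p$, and for any constants $p_0,q_0$,
$$G=\int(f+p_0)(q-q_0)+\int\big((\bar p-p_0)(q-q_0)+(\bar q-q_0)(p-\bar p)\big).\tag{9}$$
Fix $s$. Take $p_0=\bar p(s)$, $q_0=\bar q(s)$ and $U=[s-1,s+25]$. Let $\xi=[\int(p-p_0)]_U+[\int(q-q_0)]_U$. By (3), $\xi^2\lesssim\int_{\approx s}(\mathcal E_k\pi+\mathcal E_k\beta)$.

On $U$, the functions $\bar p-p_0$ and $\bar q-q_0$ have $O(1)$ steps and size $O(\xi)$. So the second integral in (9) has norm $O(\xi^2)$, and $\|G\|_{[s,s+20]}\lesssim\xi$. By Lemma 8(2),
$$\mathbb EG_2(\Phi_1(s))\le\frac{C_0}M|p_0|\int_U|q-q_0|+O(\xi^2).$$

Let $V(s)=\min_{\pi_0\in\{0,\pm1\}}\int_U((\pi-\pi_0)^2+\beta^2)$. We claim that
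$$|p_0|\int_U|q-q_0|\le C_0\alpha^2V(s),\qquad|G+2F|(s)\lesssim\alpha V(s).\tag{10}$$
There are two cases for the minimizer $\pi_0$.

- If $\pi_0=\pm1$, then $\beta$ is supported on $\{\pi\ne\pi_0\}$. So $p$ and $q$ are within $C_0\alpha V$ of constants in $L^1(U)$. Both bounds follow, using (9) and $F=-\int(f+p)(p-p_0)$.
- If $\pi_0=0$, then $\int_U(p^2+q^2)\le C_0\alpha^2V$. Cauchy–Schwarz gives the first bound. For the second, $G+2F=3\alpha\int f\pi+O(\alpha^2V)$, and $|\pi|=\pi^2$.

Rounding $\pi^{[k]}(s)$ to the nearest integer shows that
$$V(s)\le C_0\int_{\approx s}\big((\pi-\pi^{[k]})^2+\beta^2+\mathcal E_k\pi\big).\tag{11}$$
Thus Lemma 7 applies with $\lambda=C_0M\alpha$. We take $\bar g$ from $C_0\alpha^2/M$ times the bound (11), and $e$ from the bound on $\xi^2$.

**Step 2: summation.** Apply Proposition 9 to each run of each coarse wave. In the original units, the resulting error terms have total expectation $O(T2^{j-k}\ell)$.

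Let $\Delta_i$ be the total error in the flow equations for wave $i$. Replacing its actual positions by natural ones costs $C_0M\alpha\Delta_i$, and $d_i\le C_0\Delta_i$. Up to the errors just mentioned and $O(1)$ for an incomplete wave, $\mathrm{adv}(X,J)$ is at most
$$\sum_i\big(G_i(s_i)-\tfrac{\mu_0}2\Delta_i\big)-\int_J\big(\bar pq+\bar q(p-\bar p)+\alpha^2\pi^2\big)ds+\int_J\big(C\mathcal E_jz-c\Psi(b)\big)dv.\tag{12}$$

On a unit dyadic interval, write bars for averages. The middle integral in (12) equals
$$\alpha^2\big(\mathrm{Var}\,\pi+2\bar\beta^2-\bar\beta\bar\pi\big).$$
Let $\nu$ be the measure of $\{\pi=0\}$ in this interval. Then $\bar\beta^2\le\nu\overline{\beta^2}$ and $\nu\bar\pi^2\le\mathrm{Var}\,\pi$. Hence the integral is at least $\frac{\alpha^2}2(\mathrm{Var}\,\pi-\overline{\beta^2})$. Since $\beta^2\le2\Psi(b)$, the $\beta$ term is absorbed by the last loss in (12) when $\alpha$ is small.

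Now add $\epsilon(\tau(J)-u)$ to (12), where $\epsilon=\pm\kappa$ and $\tau(J)=\int_J\tau'\,ds$. This changes $G_i$ to $G_i+\epsilon F_i$, at an additional cost $O(\kappa\sum_i\Delta_i+1)$. For $i\notin\mathcal A$ we have $\Delta_i\ge1/C_0$, so these terms are absorbed by $-\mu_0\Delta_i/2$. For $i\in\mathcal A$, use
$$G+\epsilon F\le(1-\epsilon/2)\big(G-\kappa|G+2F|\big)+2\kappa|G+2F|.$$
Apply Lemma 7, (10) and (11). The movement cost is absorbed because $M\alpha\ll\mu_0$. Apart from energy terms and $Z$, what remains is
$$\big(C_0\alpha^2/M+O(\kappa\alpha)\big)\int_J\big((\pi-\pi^{[k]})^2+\beta^2\big)ds.$$
For large $M$ and small $\kappa$, the losses absorb this too. We have proved
$$\mathrm{adv}(X,J)+\kappa|u-\tau(J)|\le\int_J\big(\mathsf{gain}_{jk}-c\Psi(b)-c(\pi-\pi^{[k]})^2\big)dv+Z.\tag{13}$$

**Step 3: a common coordinate.** Return to the original units. Note that $(b-\pi)^2\lesssim\Psi(b)$. Consider a dyadic $v$-interval of length $2^{3T}$ on which $\pi^{[k]}$ is constant. There the average $z^{[3T]}$ approximates $b$ in $L^2$ at least as well as $\pi^{[k]}$ does. The other such intervals meeting $J$ have total length $O(2^{-T}\ell)$. Hence
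$$\int_J(b-z^{[3T]})^2\lesssim\int_J\big(\Psi(b)+(\pi-\pi^{[k]})^2\big)+2^{-T}\ell.$$

Also $d\tau=(m_0(b)+O(\beta^2))\,dv$. If $m_0(b)\ne m_*$, then either $|b-z^{[3T]}|\ge1/4$ or $|b|\in[1/4,3/4]$. So
$$\Big|\tau(J)-\int_Jm_*\Big|\lesssim\int_J\big(\Psi(b)+(b-z^{[3T]})^2\big).$$
Decreasing the constants $\kappa$ and $c$ in (13) gives the proposition. ∎

### 4.6 Mixing the scales

Let $\overline{\mathsf{gain}}$ and $\overline{\mathsf{loss}}$ be the averages of the two densities over types, with weights $w_jw_k'$. No constant chosen so far depends on $K$.

**Claim 11.** *For $K\ge8$ and $T\ge2K$, with an implied constant independent of $K$,*
$$\int_0^{|z|}\overline{\mathsf{gain}}\ \lesssim\ \frac1K\int_0^{|z|}\overline{\mathsf{loss}}+2^{-T/K}N.$$

*Proof.* The densities are bounded and vanish at distance more than $O(2^{5T})$ from $[0,|z|]$. So we may integrate over $\mathbb R$. We have $w_j=\Theta(K^{-1}2^{(j-2T)/K})$. Summing geometric series gives
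$$\sum_jw_j2^{-|i-j|/4}\lesssim\frac{\mathbf 1_{i\le3T}}K\sum_{j<i}w_j+2^{-T/K}.$$
The last term covers $i\le T+K$ and $i>3T$. Multiply by $H_i(z)$ and sum over $i$, using (2) and $\sum_iH_i(z)\lesssim N$. This yields
$$\sum_jw_j\int\mathcal E_jz\lesssim\frac1K\sum_jw_j\int(z^{[j]}-z^{[3T]})^2+2^{-T/K}N.$$

Now fix $j$. Symmetrically,
$$\sum_kw_k'2^{-|i-k|/4}\lesssim\frac1K\sum_{k\ge i}w_k'+2^{-T/K}.$$
Since $\int(\pi-\pi^{[k]})^2ds=\sum_{i\le k}H_i(\pi)$, this bounds the terms $\mathcal E_k\pi$ in the same way. Finally, $w_k'\lesssim1/K$, so $\sum_kw_k'\int\mathcal E_k\beta\lesssim K^{-1}\int\beta^2\lesssim K^{-1}\int\Psi(b)$. ∎

**Proof of Proposition 5.** Rescale by $\ell$, and use the coordinate $ds=m_*\,dv$. Write all densities with respect to $ds$. Piece $i$ has duration $u_i$ uniform in $[1,2]$ and an independent type, with densities $\mathsf{gain}_i$ and $\mathsf{loss}_i$. Take $\Phi_i(s)=s+u_i$ and $\tau(s)=s$, so that $F_i=0$.

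Let $c_1\le1/20$ be at most the constant $c$ of Proposition 10. Choose new constants $\lambda\ll c_1$ and then $\eta\ll\lambda$. Define $G_i=G_i^++G_i^0$, where
$$G_i^+(s)=\min\Big\{6,\ 3\int\mathsf{gain}_i(s')\exp(-\lambda|s-s'|/12)\,ds'\Big\},\qquad G_i^0(s)=\eta\int_s^{s+u_i}(\overline{\mathsf{loss}}-\mathsf{loss}_i).$$
These satisfy condition 2 of Lemma 7 with $B=7$. Take $\kappa=\lambda/7$.

The function $G_i^0$ is centered, and $\mathbb E\|G_i^0\|^2_{[s,s+20]}\lesssim\eta^2\int_{\approx s}\overline{\mathsf{loss}}$ because the densities are bounded. Also $\|G_i^+\|^2_{[s,s+20]}\lesssim G_i^+(s)$. So Lemma 7 applies with $\bar g=0$, and with $e$ a constant times an exponential smoothing of $\overline{\mathsf{gain}}+\eta^2\overline{\mathsf{loss}}$. None of these constants depends on $\eta$ or $K$.

Fix an optimal partition of $z$, assigning $J_i=[s_i,s_{i+1}]$ to piece $i$. Let $Z_i$ be the error term of Proposition 10 for this piece. We claim that
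$$\mathrm{adv}_i+\frac{c_1}2d_i+2\eta\int_{s_i}^{s_i+u_i}\mathsf{loss}_i\le\tfrac12\mathbf 1_{i\in\mathcal A}G_i^+(s_i)+Z_i.$$
If $s_{i+1}-s_i\notin[1/100,20]$, the left side is negative by (1). Otherwise it is at most $3$ by (1), and at most $\int_{J_i}\mathsf{gain}_i+Z_i$ by Proposition 10. This proves the claim.

On the other hand,
$$(G_i-\kappa|G_i|)(s_i)\ge\tfrac12G_i^+(s_i)+\int_{s_i}^{s_i+u_i}\Big(\frac\eta2\overline{\mathsf{loss}}-2\eta\,\mathsf{loss}_i\Big).$$
Changing the range of integration to $J_i$ costs $O(\eta d_i)$. For $i\notin\mathcal A$ we have $d_i\ge1/4$, which absorbs the whole integral. Thus
$$\mathrm{adv}_i\le\mathbf 1_{i\in\mathcal A}(G_i-\kappa|G_i|)(s_i)-\frac\eta2\int_{J_i}\overline{\mathsf{loss}}-\frac{c_1}4d_i+Z_i.$$

Sum over the complete pieces and apply Lemma 7. By (1), the incomplete last piece costs $O(\ell)$. In the original units,
$$\mathbb E\,\mathrm{adv}(\mathbf X,[0,|z|])\le\int_0^{|z|}\Big(C\,\overline{\mathsf{gain}}+\big(C\eta^2-\tfrac\eta2\big)\overline{\mathsf{loss}}\Big)+O(T2^{-T}N).$$
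Choose $\eta\le1/(4C)$. Then choose $K$ large enough that, by Claim 11, the gain is at most the remaining loss plus $O(2^{-T/K}N)$. This proves Proposition 5, and with it Theorems 2 and 3. ∎
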